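\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Triangular Path Developments, the Logarithmic Signature and the Identities of Boedihardjo-Geng-Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boedihardjo, Geng and Wang proved that a non-closed rough path whose logarithmic signature has infinite radius of convergence satisfies an infinite system of iterated integral identities. They deduced that a path of bounded variation with this property on every time interval lies on a straight line.

We give short proofs of both results. The identities are obtained for all weakly geometric rough paths, and the straight line theorem is extended to the first level of such paths.

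The identities follow from one fact of linear algebra: a triangular matrix whose diagonal entries are distinct elements of $2\pi i\mathbb{Z}$ exponentiates to the identity. The straight line theorem then follows from the identity theorem for entire functions.
\end{abstract}

\tableofcontents

\section{Introduction}

To a continuous path $\gamma:[0,1]\to\mathbb{R}^{d}$ of bounded variation (BV) one attaches its \textit{signature}
\[
S(\gamma)\triangleq1+\sum_{n=1}^{\infty}\int_{0<t_{1}<\cdots<t_{n}<1}d\gamma_{t_{1}}\otimes\cdots\otimes d\gamma_{t_{n}}.
\]
This tensor series is also defined for rough paths \cite{Lyo98}, and it determines the path up to tree-like pieces (cf.\ \cite{HL10,BGLY16}). Its formal logarithm is a Lie series \cite{Che57}. The signature always has infinite radius of convergence (R.O.C.), but for $\log S(\gamma)$ this is a severe restriction on the path.

\subsection{Motivation: the Lyons-Sidorova conjecture}

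Lyons and Sidorova \cite{LS06} conjectured that, among tree-reduced BV paths, only line segments have a logarithmic signature with infinite R.O.C. We call this the LS conjecture. They verified it for two classes of paths, by finding matrix developments whose end points are not exponentials.

Boedihardjo, Geng and Wang \cite{BGW25} pointed out that conjugates of line segments must also be allowed. Their main theorem says that infinite R.O.C.\ forces certain iterated integrals of the one-forms $e^{ax}dy$ to vanish. The proof expands the logarithmic signature by the Baker-Campbell-Hausdorff (BCH) and Chen-Strichartz formulae, and then tracks the cancellation of poles through a long combinatorial induction. By a separate argument with winding numbers, they proved that a BV path lies on a line if the R.O.C.\ is infinite on every time interval.

Boguslavskaya \cite{Bog26} has since proved the corrected conjecture for BV paths. One step of her work gives a second proof of the identities, in a stronger form, for such paths. She first determines the spectrum of every matrix development of $\log S(\gamma)$, by a spectral growth theorem which rests on Vesentini's subharmonicity theorem and a spectral Schwarz lemma. She then passes to developments with resonant spectrum. This route uses the exponential growth bound for developments of BV paths, and does not cover rough paths.

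\subsection{Summary of main results and novelty}

\noindent\textit{Main results.} We reprove the following theorems of \cite{BGW25}, whose numbering refers to the first arXiv version.

\vspace{2mm}\noindent(A) The main theorem, namely the \textit{iterated integral identities of all orders} for weakly geometric rough paths \cite[Theorem 6.5]{BGW25}. Its first order case is \cite[Theorem 3.1]{BGW25}. See Section \ref{sec:Iter}.

\vspace{2mm}\noindent(B) The \textit{second order identities with a free complex parameter} \cite[Theorem 5.1]{BGW25}. The same argument gives a version of every order. See Section \ref{sec:Second}.

\vspace{2mm}\noindent(C) The \textit{strengthened LS conjecture} \cite[Theorem 4.1]{BGW25}, here without the BV assumption. See Section \ref{sec:Line}.

\vspace{2mm}\noindent No result of \cite{BGW25} or \cite{Bog26} is used in the proofs. We do not reprove the classification theorem of \cite{Bog26}.

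\vspace{2mm}\noindent\textit{Novelty.} The development that we use is, up to a scalar shift, the one in \cite[Section 6.2]{BGW25}, and the change of variables in Lemma \ref{lem:Entries} appears in \cite[Section 3.2]{BGW25}. Reading iterated integrals from a triangular transport matrix is classical (cf.\ \cite{Mil05}). The idea of exploiting that a developed signature is an exponential comes from \cite{LS06}. Eigenvalues differing by multiples of $2\pi i$ are a familiar obstruction to the convergence of the Magnus series (cf.\ \cite{Cas07,MN08}). The closest precedent for our proof of (A) is the resonance step of \cite{Bog26}.

The simplification in (A) and (B) is that the developed logarithm is \textit{triangular}. Its eigenvalues are its diagonal entries, and these come from the increment of the path alone. Nothing else about the logarithm is needed. This removes both the BCH analysis of \cite{BGW25} and the spectral growth theory of \cite{Bog26}, and the roughness of the path plays no role.

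For (C), we join two fixed times through a third, moving time. This produces a half-line of zeros of a single entire function, and replaces all of the planar geometry in \cite[Section 4]{BGW25}.

\subsection{Further questions}

\begin{enumerate}
\item For a rough path, Theorem \ref{thm:Line} describes only the first level. It is asked in \cite{BGW25} whether the same hypothesis forces a pure rough path. We do not settle this.
\item For a loop the diagonal in Lemma \ref{lem:Log} is zero, and our argument gives nothing. BV loops are treated in \cite{Bog26}. Which rough loops have a logarithmic signature with infinite R.O.C.?
\end{enumerate}

\section{The logarithmic signature and its developments}

This section lists the standard facts on which the proofs depend.

\subsection{Definitions and basic properties}

Tensor powers of $\mathbb{R}^{d}$ carry the projective norm. A tensor series $\xi=(\xi_{n})_{n\geqslant0}$ has \textit{infinite R.O.C.} if $\sum_{n}\|\xi_{n}\|z^{n}<\infty$ for every $z>0$. As in \cite{BGW25}, the symbol $\gamma$ denotes both a weakly geometric $p$-rough path and its first level. Continuous BV paths are the case $p=1$. The signature over $[s,t]$ is written $S(\gamma)_{s,t}$. Iterated integrals of smooth one-forms along $\gamma$ are the signature coefficients of the corresponding rough integral.

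\vspace{2mm}\noindent(F1) \textit{Chen's theorem} (\cite{Che57}, \cite[Chapters 7 and 9]{FV10}). The series $L=\log S(\gamma)$ has $L_{1}=\gamma_{1}-\gamma_{0}$, and $L_{n}$ is a linear combination of commutators for every $n\geqslant2$.

\vspace{2mm}\noindent(F2) \textit{Factorial decay} \cite{Lyo98}. For $n\geqslant1$ one has $\|S(\gamma)_{n}\|\leqslant C^{n}/\Gamma(1+n/p)$, where $C$ depends only on $p$ and on a bound for the $p$-variation of $\gamma$.

\vspace{2mm}\noindent(F3) \textit{Approximation} \cite[Chapters 8--10]{FV10}. For $p<q<[p]+1$, the rough path $\gamma$ is the limit in $q$-variation of lifts of Lipschitz paths starting at $\gamma_{0}$. Along such a sequence, every signature coefficient and every iterated integral of smooth one-forms converges to that of $\gamma$.

\vspace{2mm}An affine map with linear part $P$ acts on $L_{n}$ by $P^{\otimes n}$, which has norm at most $\|P\|^{n}$. Hence affine images of a path inherit infinite R.O.C.\ of the logarithmic signature.

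\subsection{Path developments}

Let $F$ be a linear map from $\mathbb{R}^{d}$ to a complex matrix algebra, equipped with an operator norm. Extend it by $\hat{F}(v_{1}\otimes\cdots\otimes v_{n})\triangleq F(v_{1})\cdots F(v_{n})$, so that $\|\hat{F}(\xi_{n})\|\leqslant\|F\|^{n}\|\xi_{n}\|$. If $\xi$ has infinite R.O.C., the series $\hat{F}(\xi)\triangleq\sum_{n}\hat{F}(\xi_{n})$ converges absolutely, locally uniformly in $F$. By (F2), this always applies to $\xi=S(\gamma)$.

If $L=\log S(\gamma)$ has infinite R.O.C., then
\begin{equation}\label{eq:Exp}
\hat{F}(S(\gamma))=e^{\hat{F}(L)}.
\end{equation}
Indeed, the expansion $e^{\hat{F}(L)}=\sum_{k}\frac{1}{k!}\sum_{n_{1},\cdots,n_{k}}\hat{F}(L_{n_{1}})\cdots\hat{F}(L_{n_{k}})$ converges absolutely. Its terms with $n_{1}+\cdots+n_{k}=n$ add up to $\hat{F}(S(\gamma)_{n})$.

\section{Iterated integral identities of all orders}\label{sec:Iter}

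In this section and the next, $\gamma_{t}=(x_{t},y_{t})_{0\leqslant t\leqslant1}$ is a weakly geometric rough path over $\mathbb{R}^{2}$, normalised by
\begin{equation}\label{eq:Norm}
x_{0}=y_{0}=0,\qquad x_{1}=1.
\end{equation}

\begin{defn}
For $a_{1},\cdots,a_{m}\in\mathbb{C}$, put
\[
J(a_{1},\cdots,a_{m})\triangleq\int_{0<t_{1}<\cdots<t_{m}<1}e^{a_{1}x_{t_{1}}+\cdots+a_{m}x_{t_{m}}}\,dy_{t_{1}}\cdots dy_{t_{m}},
\]
with $J\triangleq1$ on the empty sequence. Let $B$ be the path in $\mathbb{C}^{m}$ with components $B_{t}^{j}\triangleq\int_{0}^{t}e^{a_{j}x_{s}}dy_{s}$. The coefficient of $\mathrm{e}_{1}\otimes\cdots\otimes\mathrm{e}_{m}$ in $\log S(B)$ is denoted by $S_{m}^{\gamma}(a_{1},\cdots,a_{m})$. We call $(a_{1},\cdots,a_{m})$ \textit{non-degenerate} if $a_{j}+\cdots+a_{k}\neq0$ whenever $1\leqslant j\leqslant k\leqslant m$.
\end{defn}

The main theorem is the following.

\begin{thm}\label{thm:Main}
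Assume that $\log S(\gamma)$ has infinite R.O.C. Then
\[
J(a_{1},\cdots,a_{m})=0\quad\text{and}\quad S_{m}^{\gamma}(a_{1},\cdots,a_{m})=0
\]
for every $m\geqslant1$ and every non-degenerate sequence $(a_{1},\cdots,a_{m})$ in $2\pi i\mathbb{Z}$. In particular, $\int_{0}^{1}e^{2k\pi ix_{t}}dy_{t}=0$ for every nonzero integer $k$.
\end{thm}

\subsection{A triangular development}

Fix $a_{1},\cdots,a_{m}\in\mathbb{C}$, and set $\lambda_{j}\triangleq a_{j+1}+\cdots+a_{m}$ for $0\leqslant j\leqslant m$. Thus $\lambda_{m}=0$ and $\lambda_{j-1}-\lambda_{j}=a_{j}$. We index matrices by $0,\cdots,m$ and write $E_{jk}$ for the matrix units. Define
\[
F(\mathrm{e}_{1})=A\triangleq\mathrm{diag}(\lambda_{0},\cdots,\lambda_{m}),\qquad F(\mathrm{e}_{2})=D\triangleq\sum_{j=1}^{m}E_{j-1,j},
\]
and let $M\triangleq\hat{F}(S(\gamma))$. The first lemma needs no assumption on $\log S(\gamma)$ or on $x_{1}$.

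\begin{lem}\label{lem:Entries}
If $x_{0}=0$, then $M$ is upper triangular and
\[
M_{jk}=e^{\lambda_{k}x_{1}}J(a_{j+1},\cdots,a_{k}),\qquad0\leqslant j\leqslant k\leqslant m.
\]
\end{lem}

\begin{proof}
Let $\gamma$ first be Lipschitz. The matrix $X_{t}\triangleq\hat{F}(S(\gamma)_{0,t})$ solves $dX_{t}=X_{t}(A\,dx_{t}+D\,dy_{t})$ with $X_{0}=I$. Hence $C_{t}\triangleq X_{t}e^{-x_{t}A}$ solves
\[
dC_{t}=C_{t}\,e^{x_{t}A}De^{-x_{t}A}\,dy_{t}=C_{t}\sum_{j=1}^{m}e^{a_{j}x_{t}}E_{j-1,j}\,dy_{t},\qquad C_{0}=I.
\]
Iterating this equation shows that $C_{1}$ is upper triangular, with $(j,k)$-entry $J(a_{j+1},\cdots,a_{k})$. The claim follows from $M=C_{1}e^{x_{1}A}$.

For a rough path, approximate as in (F3). The right hand side converges. So does $M$, by dominated convergence, since (F2) holds uniformly along the sequence with $q$ in place of $p$.
\end{proof}

\begin{lem}\label{lem:Log}
If \eqref{eq:Norm} holds and $L=\log S(\gamma)$ has infinite R.O.C., then $M=e^{Z}$ for an upper triangular matrix $Z$ with diagonal $(\lambda_{0},\cdots,\lambda_{m})$.
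\end{lem}

\begin{proof}
By \eqref{eq:Exp} we may take $Z\triangleq\hat{F}(L)$, which is upper triangular because $A$ and $D$ are. A commutator of upper triangular matrices has zero diagonal. By (F1), the diagonal of $Z$ is therefore that of $F(L_{1})=A+y_{1}D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

\begin{proof}
Since $\lambda_{j-1}-\lambda_{k}=a_{j}+\cdots+a_{k}$, non-degeneracy says exactly that $\lambda_{0},\cdots,\lambda_{m}$ are distinct. The matrix $Z$ of Lemma \ref{lem:Log} is thus diagonalisable. Its eigenvalues lie in $2\pi i\mathbb{Z}$, so
\[
M=e^{Z}=I.
\]
Lemma \ref{lem:Entries} now gives $J(a_{j},\cdots,a_{k})=0$ for all $1\leqslant j\leqslant k\leqslant m$.

These numbers are the coefficients of the words $\mathrm{e}_{j}\otimes\mathrm{e}_{j+1}\otimes\cdots\otimes\mathrm{e}_{k}$ in $S(B)$. For $r\geqslant1$, the coefficient of $\mathrm{e}_{1}\otimes\cdots\otimes\mathrm{e}_{m}$ in $(S(B)-1)^{\otimes r}$ is a sum of products of $r$ of them, so it vanishes. As $\log S(B)=\sum_{r\geqslant1}\frac{(-1)^{r-1}}{r}(S(B)-1)^{\otimes r}$, we conclude that $S_{m}^{\gamma}(a_{1},\cdots,a_{m})=0$.
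\end{proof}

\begin{rem}
For rough paths, non-degeneracy cannot be dropped, even when $y_{1}=0$. Take the weakly geometric $3$-rough path with $S(\gamma)_{s,t}=e^{(t-s)\ell}$, where $\ell=\mathrm{e}_{1}+[\mathrm{e}_{2},[\mathrm{e}_{1},\mathrm{e}_{2}]]$, and let $(a_{1},a_{2})=(2\pi i,-2\pi i)$. Then $Z=A-4\pi iE_{02}$, and $E_{02}$ commutes with $A$. Hence $M=I-4\pi iE_{02}$, which gives $S_{2}^{\gamma}(a_{1},a_{2})=J(a_{1},a_{2})=-4\pi i$.
\end{rem}

\section{Second order identities with a free parameter}\label{sec:Second}

If only the total sum of the $a_{j}$ is required to be a nonzero element of $2\pi i\mathbb{Z}$, one identity survives.

\begin{thm}\label{thm:Second}
Assume that $\log S(\gamma)$ has infinite R.O.C. Let $k\in\mathbb{Z}\setminus\{0\}$, $b\in\mathbb{C}$ and $a\triangleq2k\pi i-b$. Then
\[
(1-\cosh b)\big(J(a,b)-J(b,a)\big)+(\sinh b)\,J(a)J(b)=0.
\]
\end{thm}

\begin{proof}
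Take $(a_{1},a_{2})=(a,b)$, so that $(\lambda_{0},\lambda_{1},\lambda_{2})=(2k\pi i,b,0)$. Eigenvectors of $Z$ for the distinct eigenvalues $2k\pi i$ and $0$ are linearly independent, and $M=e^{Z}$ fixes both. Therefore
\[
M-I=\begin{pmatrix}0&e^{b}J(a)&J(a,b)\\0&e^{b}-1&J(b)\\0&0&0\end{pmatrix}
\]
has rank at most one. Its upper right $2\times2$ minor vanishes, which means that $J(a)J(b)=(1-e^{-b})J(a,b)$. Exchanging $a$ and $b$, and using $e^{-a}=e^{b}$, gives $J(a)J(b)=(1-e^{b})J(b,a)$. Since $1-\cosh b=\frac{1}{2}(1-e^{b})(1-e^{-b})$, one obtains
\[
(1-\cosh b)\big(J(a,b)-J(b,a)\big)=\tfrac{1}{2}(e^{-b}-e^{b})J(a)J(b).\qedhere
\]
\end{proof}

\begin{rem}
For any $m$ and any complex $a_{1},\cdots,a_{m}$ with sum in $2\pi i\mathbb{Z}\setminus\{0\}$, the same two eigenvectors show that $M-I$ has rank at most $m-1$. Thus
\[
\det\big(M_{jk}-\delta_{jk}\big)_{0\leqslant j\leqslant m-1,\ 1\leqslant k\leqslant m}=0.
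\]
With the entries given by Lemma \ref{lem:Entries}, this is a version of Theorem \ref{thm:Second} of order $m$.
\end{rem}

\section{The strengthened LS conjecture}\label{sec:Line}

The last theorem uses only the case $m=1$ of Theorem \ref{thm:Main}.

\begin{thm}\label{thm:Line}
Let $\gamma:[0,1]\to\mathbb{R}^{d}$ be a continuous BV path or, more generally, a weakly geometric rough path. Assume that $\log S(\gamma)_{s,t}$ has infinite R.O.C.\ for every $[s,t]\subseteq[0,1]$. Then $\gamma_{t}=\gamma_{0}+f(t)\vec{v}$ for some vector $\vec{v}\in\mathbb{R}^{d}$ and some function $f:[0,1]\to\mathbb{R}$.
\end{thm}

\begin{proof}
Otherwise there are three non-collinear points $\gamma_{s},\gamma_{t},\gamma_{\tau}$. Choose an affine map $\mathbb{R}^{d}\to\mathbb{R}^{2}$ sending them to $(0,0),(0,1),(1,0)$ respectively, and let $(x,y)$ be the image of $\gamma$. Define
\[
G_{u}(\lambda)\triangleq\int_{0}^{u}e^{\lambda x_{r}}dy_{r},\qquad u\in[0,1],\ \lambda\in\mathbb{C}.
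\]
Each $G_{u}$ is entire. This is clear in the BV case. In general, apply Lemma \ref{lem:Entries} with $m=1$ and $a_{1}=\lambda$ to the path $(x-x_{0},y)$ on $[0,u]$. It shows that $e^{-\lambda x_{0}}G_{u}(\lambda)=M_{01}$, which is a locally uniformly convergent series of polynomials in $\lambda$.

Suppose that $u<v$ and $x_{u}\neq x_{v}$. The path
\[
[u,v]\ni r\mapsto\Big(\frac{x_{r}-x_{u}}{x_{v}-x_{u}},\ y_{r}-y_{u}\Big)
\]
is an affine image of $\gamma|_{[u,v]}$, and it satisfies \eqref{eq:Norm} after a change of time. Theorem \ref{thm:Main} with $m=1$ and $a_{1}=\pm2\pi i$ therefore yields
\begin{equation}\label{eq:Period}
G_{u}(\lambda)=G_{v}(\lambda)\quad\text{whenever }\lambda(x_{v}-x_{u})=\pm2\pi i.
\end{equation}
This statement is symmetric in $u$ and $v$, so their order is irrelevant.

Let $c\in(0,1]$. Since $x_{s}=0$ and $x_{\tau}=1$, there is a time $r$ with $x_{r}=c$. As $x_{t}=0$ too, \eqref{eq:Period} applies to both pairs $(s,r)$ and $(t,r)$, and gives
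\[
G_{s}(2\pi i/c)=G_{r}(2\pi i/c)=G_{t}(2\pi i/c).
\]
The entire function $G_{t}-G_{s}$ thus vanishes on a half-line, and hence everywhere. But its value at $\lambda=0$ is $y_{t}-y_{s}=1$, a contradiction.
\end{proof}

\end{document}
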